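\documentclass[preprint]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Be}{\mathrm{Beta}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Time reversal of coalescents via commuting mergers and the classification of those dual to a fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Coalescents that reverse to fragmentations}

\begin{abstract}
A few coalescents, notably the Bolthausen--Sznitman and additive coalescents, become fragmentations when time is reversed. Such dualities have been found one family at a time, and the lack of a general criterion has often been noted. We give a necessary and sufficient condition on the rates of a coalescing Markov chain on a finite set, and solve it for both classical families of coalescents, allowing the chain to run at a speed that depends on time and on its state. Apart from mixtures of Kingman's and the star-shaped coalescent, the exchangeable coalescents with a dual form an explicit two-parameter family of $\Lambda$-coalescents. Its members without an atom at $1$ are exactly the $\Be(a,b)$-coalescents with $a+b\in\{1,2\}$. The Marcus--Lushnikov kernels with a dual are exactly $xf(y)+yf(x)$ and $g(x)+g(y)$. On partitions of $\N$, we prove that, up to a star-shaped component, the Bolthausen--Sznitman coalescent is the only exchangeable coalescent that reverses to a fragmentation in its own time scale. The splitting rates may depend arbitrarily on time and on the block, and the coalescent is subject to no regularity assumption.
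\end{abstract}

\end{frontmatter}

\section{Introduction}
Coalescents and fragmentations, as presented in~\cite{BerFrag,Pit06}, are Markov processes on the partitions of $[n]=\{1,\ldots,n\}$ or of $\N$. In a coalescent, blocks merge. In a fragmentation, blocks split, and distinct blocks do so independently. A coalescent read backwards is always a Markov process whose blocks split, but there is no reason for them to split independently. The cases where they do, known as coagulation-fragmentation dualities, appear in work on spin glasses, random trees, genealogies and Bayesian statistics. See, for instance,~\cite{AldousPit,Basdevant,BerGold,Bolt,DGM,HJL,James,Pit99Coag}.

The basic example involves the two-parameter Poisson--Dirichlet laws. Write $(x)_n=x(x+1)\cdots(x+n-1)$. For $0<\alpha<1$ and $\theta>-\alpha$, the restriction to $[n]$ of a $\PD(\alpha,\theta)$ partition of $\N$ equals a given partition with block sizes $n_1,\ldots,n_k$ with probability
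\begin{equation}
p_{\alpha,\theta}(n_1,\ldots,n_k)=\frac{\alpha^{k-1}(1+\theta/\alpha)_{k-1}}{(1+\theta)_{n-1}}\prod_{i=1}^k(1-\alpha)_{n_i-1}.
\label{EPPF}
\end{equation}
The number $N_n$ of blocks meeting $[n]$ is a Markov chain in $n$. It increases by one with probability $(\theta+\alpha N_n)/(\theta+n)$ and otherwise stays put. Moreover $n^{-\alpha}N_n$ converges almost surely and in mean to a strictly positive limit, the $\alpha$-diversity~\cite[Theorem 3.8]{Pit06}. For $0<\beta<\alpha<1$, let $\mathrm{FRAG}_{\alpha,-\beta}$ denote the operation that divides each block by an independent $\PD(\alpha,-\beta)$ partition. For $\theta>-\beta$, Pitman's duality~\cite{Pit99Coag} is summarized by
\begin{equation}
\PD(\alpha,\theta)\qquad
\begin{array}{c}
\PD(\beta/\alpha,\theta/\alpha)\text{-}\mathrm{COAG}\\
\xrightarrow{\hspace*{1.2in}}\\
\xleftarrow{\hspace*{1.2in}}\\
\mathrm{FRAG}_{\alpha,-\beta}
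\end{array}
\qquad\PD(\beta,\theta),
\label{pitdual}
\end{equation}
where the upper arrow groups the blocks according to an independent $\PD(\beta/\alpha,\theta/\alpha)$ partition of their indices.

\subsection{Exchangeable and Marcus--Lushnikov coalescents}
All coalescents below start from the partition $\mathbf 0$ into singletons. An \emph{exchangeable coalescent}, or $\Xi$-coalescent~\cite{Schweinsberg,BerFrag}, is a process $\Pi$ on partitions of $\N$ whose restriction $\Pi_n$ to each $[n]$ is a homogeneous Markov chain. The rate of a transition depends only on the number of blocks present and on the numbers of blocks in the groups that merge. If only one group can merge at a time, then $\Pi$ is a $\Lambda$-coalescent~\cite{Pit99Coag,Sagitov}. That is, there is a finite measure $\Lambda$ on $[0,1]$ such that $k$ given blocks out of $m$ merge at rate
$$
\lambda_{m,k}=\int_{[0,1]}x^{k-2}(1-x)^{m-k}\Lambda(dx),\qquad 2\le k\le m.
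$$
The total rates $\lambda_m=\sum_{k\ge2}\binom mk\lambda_{m,k}$ satisfy $\lambda_1=0$ and $\lambda_{m+1}-\lambda_m=m\lambda_{m+1,2}$.

The measures $\delta_0$, $\delta_1$ and $dx$ give Kingman's, the star-shaped and the Bolthausen--Sznitman coalescent. For the last of these we use the following result of~\cite{Bolt,Pit99Coag}, the case $\theta=0$ of~(\ref{pitdual}).
\begin{enumerate}
\item[(P)] For $0<s<t$, $\Pi(t)$ is a $\PD(e^{-t},0)$ partition and, given $\Pi(t)$, the partition $\Pi(s)$ is distributed as $\mathrm{FRAG}_{e^{-s},-e^{-t}}(\Pi(t))$.
\end{enumerate}

In the second classical family the rates depend on block sizes. Given a symmetric kernel $K:\N^2\to(0,\infty)$, the \emph{Marcus--Lushnikov coalescent} on $[n]$ merges each pair of blocks, of sizes $x$ and $y$, at rate $K(x,y)$; see~\cite{Aldous,Lushnikov}.

\subsection{Deciding whether a coalescent has a dual fragmentation}
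Ho, James and Lau~\cite{HJL} showed that $\mathrm{FRAG}_{\alpha,-\beta}$ has a dual coagulation for every Gibbs input of index $\beta$, provided the coagulation may depend on the partition it acts on. James~\cite{James} obtained further dual pairs by composing general subordinators. Like the dualities of~\cite{AldousPit,BerGold,DGM}, these results construct examples. They leave open the question behind them: \emph{which coalescents reverse to fragmentations?} The absence of a general answer is pointed out by Bertoin~\cite[Section 7]{BerSurvey} and by Dong, Goldschmidt and Martin~\cite[Section 1]{DGM}.

Section~\ref{sec:criterion} answers this question for chains on $[n]$. For a homogeneous chain with rates $q(\pi,\pi')$ and total rates $q(\pi)$, the criterion is that mergers occur one at a time and that, for any two disjoint mergers $A$ and $B$ of an accessible state $\pi$,
\begin{equation}
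\begin{aligned}
q(\pi,\pi^A)\,q(\pi^A,\pi^{AB})&=q(\pi,\pi^B)\,q(\pi^B,\pi^{AB}),\\
q(\pi)+q(\pi^{AB})&=q(\pi^A)+q(\pi^B).
\end{aligned}
\label{homcrit}
\end{equation}
Here superscripts indicate the mergers performed. As with Kolmogorov's cycle criterion for reversibility, one does not need to know the law of the chain.

Some dualities appear only after a change of speed, the standard example being Kingman's coalescent~\cite{Aldous,BerGold}. We therefore allow a \emph{clock}, which multiplies all rates out of a state by a positive function of that state and of time. Sections~\ref{sec:lambda} and~\ref{sec:ML} show that the following lists of coalescents having a dual for every $n$, under some clock, are complete.
\begin{itemize}
\item Among exchangeable coalescents: the $\Lambda$-coalescents with $\Lambda$ carried by $\{0,1\}$, or proportional to
\begin{equation}
\Lambda_{\alpha,\gamma}:=\Be(2-\alpha,\alpha+\eta)+\frac{\gamma(1+\eta)}{\alpha}\,\delta_1,\qquad \eta:=\gamma(1-\alpha),
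\label{family}
\end{equation}
where $0<\alpha<2$, $\gamma\ge0$ and $\eta\ge-1$.
\item Among Marcus--Lushnikov coalescents: those with $K(x,y)=xf(y)+yf(x)$ or $K(x,y)=g(x)+g(y)$.
\end{itemize}
Section~\ref{sec:explicit} identifies the fragmentation dual to~(\ref{family}), and Section~\ref{sec:PD} recovers the $\PD(\alpha,\theta)$ family from the criterion. Section~\ref{sec:infinite} treats partitions of $\N$, without a clock. There the splitting rates may depend on asymptotic frequencies, so duality need not pass to finite restrictions and a further argument is required. We show that it holds exactly when $\Lambda=c_0\,dx+c_1\delta_1$.

Several earlier results are related to parts of these lists. Lushnikov~\cite{Lushnikov} found product-form marginals for the kernels $xf(y)+yf(x)$, and Granovsky and Kryvoshaev~\cite{GK} showed that this property characterizes them. The clock-free part of Theorem~\ref{thm:ML} is thus essentially theirs. For the jump chain of the kernels $a+b(x+y)$ see~\cite{Hendriks,BerPit}. The $\Be(2-\alpha,\alpha)$-coalescents are time changes of genealogies of stable branching processes~\cite{seven,BBS}, see also~\cite{HJP}, with a time change driven by an auxiliary population size. H\'enard~\cite{Henard} characterized them by a factorization of the rates of the fixation line. The measures $\Be(2-\alpha,\alpha-1)$ arise from immigration in~\cite{FH}. Tree constructions of particular beta coalescents are given in~\cite{GM,AD,Pitters}.

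\section{A criterion for duality via commuting mergers}\label{sec:criterion}
Fix $n$ and $T>0$. A \emph{coalescing chain} is a Markov chain $(\Pi(t),0\le t\le T)$ on partitions of $[n]$, started from $\mathbf 0$, whose rate $q_t(\pi,\pi')$ vanishes unless $\pi'$ is strictly coarser than $\pi$. As a function of $t\in[0,T]$, each rate is assumed to be either identically zero, or continuous and strictly positive. Set
$$
q_t(\pi)=\sum_{\pi'}q_t(\pi,\pi'),\qquad Q_t(\pi)=\int_0^tq_s(\pi)\,ds,\qquad \mu_t(\pi)=\Pp(\Pi(t)=\pi).
$$
Call $\pi$ \emph{accessible} if $\mu_t(\pi)>0$ for one, and hence every, $t\in(0,T]$.

A \emph{merger} of $\pi$ is a union $A$ of at least two of its blocks. It is \emph{binary} if there are exactly two. We write $\pi^A$ for the result of replacing these blocks by $A$, and $\pi^{AB}$ for the result of two disjoint mergers. The \emph{history} of a block $B$ of $\Pi(T)$ is the process $(\Pi(t)|_B,0\le t\le T)$.

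Define
$$
e_t(\pi,\pi')=q_t(\pi,\pi')\exp\{Q_t(\pi')-Q_t(\pi)\}.
$$
Regrouping the holding-time factors shows that the path on $[0,t]$ which visits $\mathbf 0=\pi_0,\pi_1,\ldots,\pi_d$, with jumps at $s_1<\cdots<s_d$, has density
\begin{equation}
\exp\{-Q_t(\pi_d)\}\prod_{j=1}^de_{s_j}(\pi_{j-1},\pi_j).
\label{path}
\end{equation}

\begin{thm}\label{thm:crit}
For a coalescing chain, the following are equivalent.
\begin{enumerate}
\item[(i)] Given $\Pi(T)$, the histories of its blocks are independent.
\item[(ii)] For each accessible $\pi$, every transition from $\pi$ with nonzero rate is a single merger. Moreover, for all disjoint mergers $A,B$ of $\pi$ and all $u,v\in[0,T]$,
\begin{equation}
q_u(\pi,\pi^A)\,q_v(\pi^A,\pi^{AB})=q_v(\pi,\pi^B)\,q_u(\pi^B,\pi^{AB})\exp\Big\{-\int_u^v\Delta_t\,dt\Big\},
\label{crit}
\end{equation}
where $\Delta_t=q_t(\pi)-q_t(\pi^A)-q_t(\pi^B)+q_t(\pi^{AB})$.
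\item[(iii)] There are splitting rates $\kappa_t(B,\xi)\ge0$, indexed by $t\in(0,T]$, sets $B\subset[n]$ and nontrivial partitions $\xi$ of $B$, such that
\begin{equation}
\mu_t(\pi)\,q_t(\pi,\pi')=\mu_t(\pi')\,\kappa_t(B,\xi)
\label{flux}
\end{equation}
whenever $\pi$ is obtained from $\pi'$ by dividing its block $B$ according to $\xi$. For all other pairs the left side vanishes.
\end{enumerate}
\end{thm}

When these conditions hold we say that the chain \emph{reverses to a fragmentation}. For homogeneous rates,~(\ref{crit}) is the first line of~(\ref{homcrit}), together with the second line whenever the products in the first are nonzero.

\begin{proof}
Equation~(\ref{crit}) is a rearrangement of
\begin{equation}
e_u(\pi,\pi^A)\,e_v(\pi^A,\pi^{AB})=e_v(\pi,\pi^B)\,e_u(\pi^B,\pi^{AB}).
\label{commute}
\end{equation}

(i)$\Rightarrow$(ii). Fix an accessible $\pi$ and $s\in(0,T)$. Given $\Pi(T)=\pi'$, the event $\{\Pi(s)=\pi\}$ is an intersection of events that each concern one history. The histories therefore remain independent when we also condition on it.

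Suppose that $\pi\to\pi'$ has nonzero rate and creates two distinct blocks $A$ and $B$. Under this conditioning, the times $\tau_A,\tau_B$ at which they appear are independent and have no atoms. Yet they coincide with positive probability, a contradiction. This proves the first assertion.

Now take $\pi'=\pi^{AB}$, and denote the two sides of~(\ref{commute}) by $L(u,v)$ and $R(u,v)$. Each is either identically zero or a product of positive continuous functions of $u$ and of $v$. We may assume that one of them is positive. Condition further on the histories of $A$ and $B$ making exactly one jump each in $(s,T]$, which again preserves independence. By~(\ref{path}), the density of $(\tau_A,\tau_B)$ on $(s,T)^2$ is proportional to
$$
L(u,v)\,\mathbb I_{\{u<v\}}+R(u,v)\,\mathbb I_{\{u>v\}}.
$$
This function must equal $g(u)h(v)$ almost everywhere, for some $g$ and $h$. It is positive on one of the two triangles, so $g,h>0$ almost everywhere, and hence both $L$ and $R$ are positive.

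The ratio $gh/L$ is a function of $u$ times a function of $v$, and equals one almost everywhere on each rectangle $(s,w)\times(w,T)$. Both of its factors are therefore almost everywhere constant on $(s,T)$, and $gh=L$ almost everywhere on the whole square. Likewise $gh=R$. Continuity, and letting $s\downarrow0$, give~(\ref{commute}).

(ii)$\Rightarrow$(iii). Call a \emph{forest} any collection $\mathcal F$ of subsets of $[n]$, each of size at least two, in which any two sets are nested or disjoint. A \emph{tree on $B$} is a forest whose only maximal set is $B$; the tree on a singleton is empty. A path of the chain is specified by the forest of blocks it creates and by their creation times.

List a forest as $C_1,\ldots,C_d$, with subsets before supersets, and put $\pi_0=\mathbf 0$ and $\pi_j=\pi_{j-1}^{C_j}$. For arbitrary times $\mathbf s=(s_C)\in[0,T]^{\mathcal F}$, define
$$
W(\mathcal F,\mathbf s)=\prod_{j=1}^de_{s_{C_j}}(\pi_{j-1},\pi_j).
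$$
Any two such listings are connected by exchanges of adjacent disjoint sets. An exchange leaves $W$ unchanged: this is~(\ref{commute}) if the preceding state is accessible, and otherwise an earlier factor vanishes. So $W$ does not depend on the listing.

A forest ending in a partition $\pi$ is a union of trees $\mathcal T_B$, $B\in\pi$. Listing $\mathcal T_B$ first shows that $W(\mathcal F,\mathbf s)$ equals $W(\mathcal T_B,\mathbf s)$ times a factor that involves neither $\mathcal T_B$ nor its times. This holds for every $B\in\pi$. Hence $W(\mathcal F,\mathbf s)$ vanishes if some $W(\mathcal T_B,\mathbf s)$ does. On the product set where none does, its ratio to their product depends on no coordinate. Thus, for a constant $c(\pi)\ge0$,
\begin{equation}
W(\mathcal F,\mathbf s)=c(\pi)\prod_{B\in\pi}W(\mathcal T_B,\mathbf s).
\label{factor}
\end{equation}

Let $\Omega_t(B)$ be the sum, over trees on $B$, of the integral of $W$ over times in $[0,t]$ that increase with inclusion. Define $\Omega_t(B,\xi)$ in the same way, but use only trees in which $B$ is formed from the blocks of $\xi$, and hold $s_B=t$ fixed. For $\pi,\pi'$ as in~(\ref{flux}), formulas~(\ref{path}) and~(\ref{factor}) give
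\begin{align*}
\mu_t(\pi')&=c(\pi')e^{-Q_t(\pi')}\,\Omega_t(B)\prod_{C\in\pi',\,C\ne B}\Omega_t(C),\\
\mu_t(\pi)q_t(\pi,\pi')&=c(\pi')e^{-Q_t(\pi')}\,\Omega_t(B,\xi)\prod_{C\in\pi',\,C\ne B}\Omega_t(C).
\end{align*}
So~(\ref{flux}) holds for accessible $\pi'$ with $\kappa_t(B,\xi)=\Omega_t(B,\xi)/\Omega_t(B)$, taken to be zero if $\Omega_t(B)=0$. For inaccessible $\pi'$ both sides of~(\ref{flux}) vanish.

(iii)$\Rightarrow$(i). The reversed chain is Markov on the accessible states and jumps from $\pi'$ to $\pi$ at rate $\mu_t(\pi)q_t(\pi,\pi')/\mu_t(\pi')$, which is continuous on $(0,T]$. By~(\ref{flux}), given $\Pi(T)$, its generator is a sum of generators, each acting on the restriction to one block of $\Pi(T)$. These restrictions are therefore independent.
\end{proof}

\begin{rem}
Condition (i) is unaffected by tilting the law of the chain by a function of $\Pi(T)$. On $[n]$, the nested Gibbs partitions of~\cite{HJL} are such tilts of the Bolthausen--Sznitman coalescent, with $\beta=e^{-T}$.
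\end{rem}

A \emph{clock} for a homogeneous chain with rates $q(\pi,\pi')$ is a family of positive continuous functions $t\mapsto r_t(\pi)$ on some interval $[0,T]$. It is a \emph{dual clock} if the chain with rates $r_t(\pi)q(\pi,\pi')$ reverses to a fragmentation. We assume no symmetry of $r_t(\pi)$, and no relation between the clocks used for different $n$.

\begin{lem}\label{lem:clock}
Suppose that all binary mergers have positive rates, and that the first line of~(\ref{homcrit}) holds for disjoint binary mergers. Then, for $3\le m\le n/2$, a dual clock takes a common value $r_t(m)$ on all partitions with $m$ blocks.
\end{lem}

\begin{proof}
Taking $u=v=t$ in~(\ref{crit}) gives $r_t(\pi^A)=r_t(\pi^B)$ for disjoint binary mergers. So $r_t$ is unchanged if we split one block in two and merge two other blocks. Consequently it is unchanged if we redistribute the elements of two blocks between them, provided some third block is not a singleton.

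Suppose that a partition with $m$ blocks has a singleton. Since $n\ge2m$, some block $C$ has at least three elements. If there is another block that is not a singleton, move an element of $C$ to the singleton. If there is none, then $|C|\ge m+1\ge4$, and we split $C$ into two sets of size at least two and merge two singletons. Either move reduces the number of singletons, so we can reach a partition with none.

Among such partitions we may move an element out of any block of size at least three, and so reach the sizes $(n-2m+2,2,\ldots,2)$. We may also exchange any two elements, and these exchanges connect all partitions with given sizes.
\end{proof}

\section{Exchangeable coalescents with a dual fragmentation}\label{sec:lambda}
We first solve the two conditions in~(\ref{homcrit}) separately. The first forces a beta law, by a version of Johnson's characterization of P\'olya urns; see~\cite{Zabell}.

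\begin{lem}\label{lem:beta}
Suppose that $\Lambda((0,1))>0$ and that positive numbers $\rho_m$, $m\ge3$, satisfy
\begin{equation}
\rho_{m-k+1}\,\lambda_{m,k}\,\lambda_{m-k+1,2}=\rho_{m-1}\,\lambda_{m,2}\,\lambda_{m-1,k},\qquad 2\le k\le m-2.
\label{lamcomm}
\end{equation}
Then the restriction of $\Lambda$ to $[0,1)$ is a multiple of one of the following:
\begin{enumerate}
\item[(i)] $\delta_p$ with $0<p<1$, in which case $\rho_m\propto(1-p)^{-m}$;
\item[(ii)] $\Be(a,b)$ with $a,b>0$, in which case $\rho_m\propto(a+b)_{m-2}/(b)_{m-1}$.
\end{enumerate}
In particular, if $\rho_m$ is constant, this restriction is a multiple of $(1-x)^{b-1}dx$.
\end{lem}

\begin{proof}
Put $q_{m,k}=\rho_m\lambda_{m,k}$, $c_2=1$ and $c_m=c_{m-1}/q_{m,2}$ for $m\ge3$. Then~(\ref{lamcomm}) reads
$$
q_{m,k}\,c_m/c_{m-k+1}=q_{m-1,k}\,c_{m-1}/c_{m-k}.
$$
Hence $q_{m,k}=w_kc_{m-k+1}/c_m$ for $2\le k<m$, with constants $w_k>0$. For $i,j\ge0$, let
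$$
M_{i,j}=\int x^i(1-x)^{j+1}\Lambda(dx)=\lambda_{i+j+3,i+2}.
$$
Then $M_{i+1,j}/M_{i,j+1}=a_i/b_j$, where $a_i=w_{i+3}/w_{i+2}$ and $b_j=c_{j+3}/c_{j+2}$. Since $M_{i,j}=M_{i+1,j}+M_{i,j+1}$,
$$
M_{i+1,j}=\frac{a_i}{a_i+b_j}M_{i,j},\qquad M_{i,j+1}=\frac{b_j}{a_i+b_j}M_{i,j}.
$$
Computing $M_{i+1,j+1}$ in two ways gives $a_{i+1}-a_i=b_{j+1}-b_j$ for all $i,j$. Thus $a_i=a_0+id$ and $b_j=b_0+jd$, and $d\ge0$ by positivity.

It follows that $(1-x)\Lambda(dx)$ has the moments of a multiple of a point mass in $(0,1)$ if $d=0$, and of $\Be(a_0/d,b_0/d)$ if $d>0$. In the second case $b_0/d>1$, because $\Lambda$ is finite. This gives the two forms of $\Lambda$. Finally, for $m\ge5$, the case $k=3$ of~(\ref{lamcomm}) shows that $\rho_{m-1}/\rho_{m-2}$ equals $1/(1-p)$ or $(a+b+m-4)/(b+m-3)$, respectively.
\end{proof}

\begin{lem}\label{lem:total}
Let $\Lambda=\Be(2-\alpha,b)+c\delta_1$, with $\alpha<2$, $b>0$ and $c\ge0$. Put $\eta=b-\alpha$, $\rho_m=(\eta+2)_{m-2}/(b)_{m-1}$ and $q_m=\rho_m\lambda_m$. Then, for $m\ge2$,
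\begin{equation}
q_{m+2}-2q_{m+1}+q_m=\big[\eta(\eta+1)-c\alpha(1-\alpha)\big]\frac{(\eta+2)_{m-2}}{(b)_{m+1}}.
\label{second}
\end{equation}
\end{lem}

\begin{proof}
The beta integral gives
\begin{equation}
\rho_m\lambda_{m,k}=(2-\alpha)_{k-2}\frac{(b)_{m-k}}{(b)_{m-1}}+c\rho_m\mathbb I_{\{k=m\}}.
\label{betarates}
\end{equation}
By continuity we may assume $\alpha\notin\{0,1\}$, so that $(2-\alpha)_{k-2}=(-\alpha)_k/[\alpha(\alpha-1)]$. The Chu--Vandermonde identity $\sum_{k=0}^m\binom mk(-\alpha)_k(b)_{m-k}=(\eta)_m$ then yields
\begin{equation}
\alpha(\alpha-1)q_m=\big[\eta(\eta+1)-c\alpha(1-\alpha)\big]\rho_m+(\alpha-1)m+1-b.
\label{total}
\end{equation}
Now $\rho_{m+1}-\rho_m=(1-\alpha)(\eta+2)_{m-2}/(b)_m$. Taking differences once more gives $\alpha(\alpha-1)(\eta+2)_{m-2}/(b)_{m+1}$, and~(\ref{second}) follows.
\end{proof}

\begin{thm}\label{thm:lambda}
For an exchangeable coalescent $\Pi$, the following are equivalent.
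\begin{enumerate}
\item[(i)] $\Pi_n$ has a dual clock for every $n$.
\item[(ii)] $\Pi_n$ has a dual clock for infinitely many $n$.
\item[(iii)] $\Pi$ is a $\Lambda$-coalescent, and $\Lambda$ is either carried by $\{0,1\}$ or a multiple of a measure $\Lambda_{\alpha,\gamma}$ in~(\ref{family}).
\end{enumerate}
The constant clock is dual for all, or for infinitely many, $n$ if and only if $\Pi$ is a $\Lambda$-coalescent with $\Lambda=c_0\,dx+c_1\delta_1$ for some $c_0,c_1\ge0$.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i). Let $\Lambda=\Lambda_{\alpha,\gamma}$. With $m\ge2$ blocks present, use the clock $\rho_m$ of Lemma~\ref{lem:total}, where $b=\alpha+\eta$. The bracket in~(\ref{second}) vanishes, so the total rate is affine in $m\ge2$. This gives the second line of~(\ref{homcrit}).

Consider disjoint mergers of $k$ and of $l$ blocks out of $m$. In either order, neither step merges all the blocks present. By~(\ref{betarates}), the product of the two rates is
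$$
(2-\alpha)_{k-2}(2-\alpha)_{l-2}\frac{(b)_{m-k-l+1}}{(b)_{m-1}}
$$
in both orders, which gives the first line.

If $\Lambda\ne0$ is carried by $\{0,1\}$, use the clock $1/\lambda_m$. The total rate is then constant for $m\ge2$. The two products are equal if $k=l=2$ and vanish otherwise. The case $\Lambda=0$ and the implication (i)$\Rightarrow$(ii) are trivial.

(ii)$\Rightarrow$(iii). Suppose that some simultaneous merger has positive rate. By consistency, for all large $n$, some transition of $\Pi_n$ from $\mathbf 0$ has positive rate and is not a single merger. Theorem~\ref{thm:crit} excludes this, so $\Pi$ is a $\Lambda$-coalescent. We may assume that $\Lambda((0,1))>0$, so that all $\lambda_{m,k}$ are positive.

Take a dual clock for a large $n$, and put $M=\lfloor n/2\rfloor$. By Lemma~\ref{lem:clock} and~(\ref{crit}) with $u=v=t$, the numbers $r_t(j)$ satisfy~(\ref{lamcomm}) for $m\le M$. The case $k=3$ expresses their successive ratios in terms of $\Lambda$ alone. There is thus one sequence $(\rho_j)_{j\ge3}$, independent of $t$ and $n$, such that
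$$
r_t(j)=r_t(3)\rho_j,\qquad 3\le j<M.
$$
Since $n$ can be arbitrarily large, this sequence satisfies~(\ref{lamcomm}) for all $m$.

For two disjoint binary mergers from $m$ blocks, $5\le m<M$, the products of rates on the two sides of~(\ref{crit}) now agree for all $u,v$. Hence $\Delta_t=0$, and it follows that $\rho_m\lambda_m$ is affine in $m\ge3$. This excludes case (i) of Lemma~\ref{lem:beta}, where $\rho_m\lambda_m\ge\rho_m\lambda_2$ grows exponentially. Up to a constant factor, $\Lambda$ is therefore as in Lemma~\ref{lem:total}, with
$$
\eta(\eta+1)=c\alpha(1-\alpha),\qquad \eta>-\alpha,\qquad c\ge0.
$$
For $\alpha\le0$ there is no solution, since then $\eta>0$. For $0<\alpha<1$ we get $\eta\ge0$, and for $1<\alpha<2$ we get $-1\le\eta\le0$. In both cases $\gamma=\eta/(1-\alpha)$ gives~(\ref{family}). For $\alpha=1$ we get $\eta=0$, which is~(\ref{family}) with $\gamma=c$.

It remains to consider the constant clock. If $\Lambda((0,1))>0$, then $\rho_m$ is constant exactly when $\alpha=1$, and $\Lambda_{1,\gamma}=dx+\gamma\delta_1$. If $\Lambda=c_0\delta_0+c_1\delta_1$ with $c_0>0$, then for $n\ge4$ two disjoint binary mergers of $\mathbf 0$ have
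\begin{equation}
\Delta_t=\lambda_n-2\lambda_{n-1}+\lambda_{n-2}=c_0\ne0,
\label{kingman}
\end{equation}
so~(\ref{crit}) fails. If $\Lambda=c_1\delta_1$, both sides of~(\ref{crit}) vanish.
\end{proof}

The atom at $1$ in~(\ref{family}) disappears exactly when $\gamma=0$ or $\eta=-1$. This gives the following.

\begin{cor}
Let $\Lambda$ be a probability measure on $(0,1)$. The $\Lambda$-coalescent has a dual clock for every $n$ if and only if $\Lambda=\Be(a,b)$ with $a+b=2$ or $a+b=1$.
\end{cor}

\subsection{The fragmentation dual to the $\Lambda_{\alpha,\gamma}$-coalescent}\label{sec:explicit}
For $0<\alpha<2$, set $w_k=\alpha(2-\alpha)_{k-2}$, $k\ge2$, and define $\omega_j(t)$ by
\begin{equation}
F_t(x)=\sum_{j\ge1}\omega_j(t)\frac{x^j}{j!}=1-\big[1-e^{-t}+e^{-t}(1-x)^{1-\alpha}\big]^{1/(1-\alpha)}.
\label{gf}
\end{equation}
For $\alpha=1$ the right side is read as $1-(1-x)^{e^{-t}}$.

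\begin{prop}\label{prop:explicit}
Run the $\Lambda_{\alpha,\gamma}$-coalescent on $[n]$ with the clock $\alpha\rho_m$, where $\rho_m$ is as in Lemma~\ref{lem:total} with $b=\alpha+\eta$.
\begin{enumerate}
\item[(i)] If $\pi$ has $k\ge2$ blocks, of sizes $n_1,\ldots,n_k$, then
$$
\mu_t(\pi)=e^{(1-\gamma)t}\frac{(b)_{k-1}}{(b)_{n-1}}\prod_{i=1}^k\omega_{n_i}(t).
$$
\item[(ii)] In reversed time, a block $B\ne[n]$ splits into given sets $B_1,\ldots,B_j$ at rate
$$
w_j\,\frac{\omega_{|B_1|}(t)\cdots\omega_{|B_j|}(t)}{\omega_{|B|}(t)},
$$
which depends on neither $n$ nor $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Differentiating~(\ref{gf}) gives
$$
\partial_tF_t=\frac{(1-F_t)^\alpha-(1-F_t)}{\alpha-1}=\sum_{k\ge2}w_k\frac{F_t^k}{k!}-F_t,\qquad F_0(x)=x,
$$
with the limiting form of the middle expression when $\alpha=1$. Comparing coefficients,
$$
\omega_j'=-\omega_j+\sum_\xi w_{|\xi|}\prod_{C\in\xi}\omega_{|C|},
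$$
where $\xi$ runs over the nontrivial partitions of $[j]$.

By~(\ref{total}), or directly if $\alpha=1$, the total rate from $k\ge2$ blocks is $k-1+\gamma$. By~(\ref{betarates}), a merger of $j$ blocks that leaves $k\ge2$ blocks has rate $w_j(b)_{k-1}/(b)_{k+j-2}$. The expression in (i) therefore solves the forward equations for the states with at least two blocks. These form a closed system, and the initial values agree. Part (ii) follows from~(\ref{flux}).
\end{proof}

For $\alpha=1$ and $\gamma=0$ we have $\omega_j(t)=e^{-t}(1-e^{-t})_{j-1}$, so (i) reduces to $p_{e^{-t},0}$, in agreement with (P).

\begin{rem}
The function $F_t$ is the generating function of the Markov branching process with unit rate and offspring law $w_k/k!$. For $1<\alpha<2$ this is the offspring law of the reduced stable tree, which appears in connection with beta coalescents in~\cite{BBS,Henard}.
\end{rem}

\subsection{Inhomogeneous $\Lambda$-coalescents and the $\PD(\alpha,\theta)$ duality}\label{sec:PD}
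For $\Lambda(dx)=(1-x)^{b-1}dx$, the beta integral and the recursion for $\lambda_m$ give
\begin{equation}
\lambda^{(b)}_{m,k}=(k-2)!\frac{(b)_{m-k}}{(b)_{m-1}},\qquad \lambda^{(b)}_m=m-1-(b-1)h_b(m),
\label{beta1}
\end{equation}
where $h_b(m)=\sum_{i=0}^{m-2}(b+i)^{-1}$. These rates satisfy the first line of~(\ref{homcrit}), but not the second unless $b=1$. Letting $b$ vary with time can repair this.

\begin{cor}
Let $(\Lambda_t,0\le t\le T)$ be nonzero finite measures on $(0,1)$ whose moments are continuous in $t$. The chains with rates given by $\Lambda_t$ reverse to fragmentations for every $n$ if and only if
$$
\Lambda_t(dx)=\zeta_t(1-x)^{\theta/\alpha_t}dx,\qquad \alpha_t=\exp\Big\{-\int_0^t\zeta_s\,ds\Big\},
$$
for a positive continuous function $\zeta$ and some $\theta>-\alpha_T$. In that case the partition at time $t>0$ is $\PD(\alpha_t,\theta)$, and the reversed transition from $t$ to $s\in(0,t)$ is $\mathrm{FRAG}_{\alpha_s,-\alpha_t}$.
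\end{cor}

\begin{proof}
Suppose that~(\ref{crit}) holds. Taking $u=v$ and applying Lemma~\ref{lem:beta} with constant $\rho_m$ gives $\Lambda_t(dx)=\zeta_t(1-x)^{b_t-1}dx$, with $\zeta$ and $b$ continuous. For two binary mergers of four blocks,~(\ref{crit}) becomes
$$
\log\frac{b_v+2}{b_v+1}-\log\frac{b_u+2}{b_u+1}=-\int_u^v\frac{\zeta_t(b_t-1)}{(b_t+1)(b_t+2)}\,dt.
$$
Thus $b_t'=\zeta_t(b_t-1)$, that is, $b_t=1+\theta/\alpha_t$.

Conversely, for these measures and $\pi$ with $m$ blocks,~(\ref{beta1}) gives $e^{-Q_s(\pi)}=\alpha_s^{m-1}(b_s)_{m-1}/(b_0)_{m-1}$. A merger $A$ of $j$ blocks therefore has
$$
e_s(\pi,\pi^A)=\zeta_s\,\alpha_s^{j-1}(j-2)!\,(b_0)_{m-j}/(b_0)_{m-1}.
$$
So the density~(\ref{path}) of a path with $k$ blocks at time $t$ is its density for $\theta=0$ multiplied by
$$
\frac{(b_t)_{k-1}(n-1)!}{(b_0)_{n-1}(k-1)!}=\frac{p_{\alpha_t,\theta}(n_1,\ldots,n_k)}{p_{\alpha_t,0}(n_1,\ldots,n_k)}.
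$$
The case $\theta=0$ is a deterministic time change of the Bolthausen--Sznitman coalescent, and all the claims follow from (P).
\end{proof}

\section{Marcus--Lushnikov models with a dual fragmentation}\label{sec:ML}
For these models the first line of~(\ref{homcrit}) holds automatically, and the obstruction lies in the total rate.

\begin{thm}\label{thm:ML}
Let $K:\N^2\to(0,\infty)$ be symmetric. The Marcus--Lushnikov coalescent has a dual clock for every $n$, or for infinitely many $n$, if and only if $K$ has one of the forms
\begin{enumerate}
\item[(i)] $K(x,y)=xf(y)+yf(x)$;
\item[(ii)] $K(x,y)=g(x)+g(y)$.
\end{enumerate}
The constant clock is dual for all, or for infinitely many, $n$ exactly in case (i). In case (ii), the clock $1/(m-1)$ is dual, where $m\ge2$ is the number of blocks.
\end{thm}

\begin{proof}
For $\pi$ with block sizes $x_1,\ldots,x_m$, put $S(\pi)=\sum_{i<j}K(x_i,x_j)$. If
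\begin{equation}
K(x,y)=xf(y)+yf(x)+g(x)+g(y),
\label{Kform}
\end{equation}
then, with $f_n(x)=(n-x)f(x)$,
\begin{equation}
S(\pi)=\sum_{i=1}^m\big[f_n(x_i)+(m-1)g(x_i)\big].
\label{Sform}
\end{equation}
Under the stated clocks, the total rate is $\sum_if_n(x_i)$ in case (i) and $\sum_ig(x_i)$ in case (ii). A sum over blocks satisfies the second line of~(\ref{homcrit}). The first line holds for any clock depending only on $m$. This proves sufficiency.

For necessity, let $n\ge12$ range over the infinitely many values having a dual clock. Lemma~\ref{lem:clock} applies. Let $\pi$ have $m\in\{5,6\}$ blocks, and let $A,B$ be disjoint binary mergers. The values of $K$ cancel from the products in~(\ref{crit}), leaving
\begin{equation}
\frac{r_u(m)r_v(m-1)}{r_v(m)r_u(m-1)}=\exp\Big\{-\int_u^v\Delta_t\,dt\Big\},
\label{MLcrit}
\end{equation}
where
$$
\Delta_t=r_t(m)S(\pi)-r_t(m-1)\big[S(\pi^A)+S(\pi^B)\big]+r_t(m-2)S(\pi^{AB}).
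$$
So, for given $n$, $m$ and $t$, the number $\Delta_t$ does not depend on $(\pi,A,B)$. We exploit this by changing the sizes of the two blocks within $A$ from $(x,2)$ to $(x+1,1)$. For a function $\phi$ on $\N$, write
$$
\ell_x\phi=\phi(x+1)+\phi(1)-\phi(x)-\phi(2).
$$
Then $\phi$ is affine if and only if $\ell_x\phi=0$ for all $x$.

\emph{Step 1: $K$ has the form~(\ref{Kform}).} Take $m=5$ and $n\ge x+y+5$. Divide $A$ into blocks of sizes $(x+1,1)$ or $(x,2)$, and $B$ into blocks of sizes $(y+1,1)$ or $(y,2)$. In the alternating sum of $\Delta_t$ over these four choices, only the terms of $S(\pi)$ joining a block in $A$ to a block in $B$ survive. Hence
$$
k(x,y)-k(x,1)-k(1,y)+k(1,1)=0,
$$
where $k(x,y)=K(x+1,y+1)-K(x+1,y)-K(x,y+1)+K(x,y)$. Choose $f$ with $f(x+1)-f(x)=k(x,1)-k(1,1)/2$. Then $K(x,y)-xf(y)-yf(x)$ is symmetric and has vanishing mixed differences, which gives~(\ref{Kform}). Note that, for any constant $d$, the substitution
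\begin{equation}
(f,g)\longmapsto(f-d,\ g+d\,x)
\label{gauge}
\end{equation}
changes none of $K$, $\ell_xf_n$ and $\ell_xg$.

\emph{Step 2: a constraint on the clock.} Now change only the division of $A$, which leaves $\pi^A$ and $\pi^{AB}$ fixed. By~(\ref{Sform}), for $x\le n-6$,
\begin{equation}
r_t(m)\big[\ell_xf_n+(m-1)\ell_xg\big]\quad\text{is the same for }m=4,5,6.
\label{same}
\end{equation}
Suppose that $\ell_xf_n$ and $\ell_xg$ are not both zero for some such $x$. Then the common value in~(\ref{same}) is nonzero, so the ratios of $r_t(4),r_t(5),r_t(6)$ do not depend on $t$. In that case~(\ref{MLcrit}) gives
\begin{equation}
\Delta_t=0\quad\text{for }m=6.
\label{zero}
\end{equation}

\emph{Step 3: $g$ is affine.} By~(\ref{gauge}) we may take $g$ to be a constant $g_0$. If $f$ is constant, then $K$ has the form (ii). Otherwise $f$ and $xf$ are not both affine, so there is an $x$ with $\ell_xf_n\ne0$ for all large $n$. Then~(\ref{same}) gives $r_t(4)=r_t(5)=r_t(6)$. By~(\ref{Sform}) and~(\ref{zero}), $0=\Delta_t=2g_0r_t(6)$. So $g_0=0$, and $K$ has the form (i).

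\emph{Step 4: $g$ is not affine.} Fix $x_0$ with $\ell_{x_0}g\ne0$, and write
$$
\sigma_n:=\ell_{x_0}f_n/\ell_{x_0}g=a_2n-b_2,
$$
where $a_2$ and $b_2$ are constants. For large $n$ and $m=4,5,6$,~(\ref{same}) shows that $\sigma_n+m-1\ne0$ and that $r_t(m)$ is proportional to $1/(\sigma_n+m-1)$. Applying~(\ref{same}) at any other $x\le n-6$ then gives $\ell_xf_n=\sigma_n\ell_xg$. For each $x$ this holds for infinitely many $n$, so $f-a_2g$ and $xf-b_2g$ are affine. By~(\ref{gauge}) we may remove the constant term of the first and write
$$
f=a_1x+a_2g,\qquad xf=b_0+b_1x+b_2g.
$$
Substituting in~(\ref{Sform}),
$$
\frac{S(\pi)}{\sigma_n+m-1}=\sum_{i=1}^mg(x_i)-b_0+\frac{a_1n^2+(a_2b_0-b_1)n-b_0(b_2+1)}{\sigma_n+m-1}.
$$
Only the last term contributes to $\Delta_t$, and the second difference in $m$ of $1/(\sigma_n+m-1)$ is nonzero. By~(\ref{zero}), the numerator vanishes for infinitely many $n$. Thus
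$$
a_1=0,\qquad b_1=a_2b_0,\qquad b_0(b_2+1)=0.
$$
In particular $f=a_2g$ and
$$
(a_2x-b_2)g(x)=b_0(1+a_2x),\qquad x\in\N.
$$
Since $K(x,x)=2(1+a_2x)g(x)>0$, neither $g(x)$ nor $1+a_2x$ ever vanishes. If $b_2=-1$, then $g\equiv b_0$, contrary to assumption. Hence $b_0=0$, which forces $a_2=b_2=0$ and $f=0$. So $K$ has the form (ii).

Finally, suppose that the constant clock is dual for infinitely many $n$. Then~(\ref{same}) shows that $g$ is affine, and~(\ref{MLcrit}) gives $\Delta_t=0$. As in Step 3 we may take $g\equiv g_0$ and conclude that $g_0=0$.
\end{proof}

\begin{rem}
Case (i) contains the additive and multiplicative kernels, and case (ii) contains the kernels $x^\lambda+y^\lambda$ for all real $\lambda$. The duals are again explicit. Let $\phi=f_n$ in case (i) and $\phi=g$ in case (ii), and solve the triangular system
$$
\omega_z'=\frac12\sum_{x=1}^{z-1}\binom zxK(x,z-x)\,\omega_x\omega_{z-x}-\phi(z)\omega_z,\qquad \omega_z(0)=\mathbb I_{\{z=1\}}.
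$$
The forward equations give $\mu_t(\pi)=\prod_i\omega_{x_i}(t)$ in case (i), and the same product times $(m-1)!/(n-1)!$ in case (ii). In both cases a block splits into two given sets of sizes $x,y$ at rate $K(x,y)\omega_x(t)\omega_y(t)/\omega_{x+y}(t)$.
\end{rem}

\section{Partitions of $\N$ and the Bolthausen--Sznitman coalescent}\label{sec:infinite}
Let $\Pi$ be an exchangeable coalescent on $\N$, and let $\mu_t$ be the law of $\Pi(t)$. Let $J(\pi,d\pi')$ be its jump kernel~\cite[Section 4.2]{BerFrag}. This kernel is carried by the partitions strictly coarser than $\pi$. For $\sigma\ne\pi|_{[n]}$, the mass it gives to $\{\pi':\pi'|_{[n]}=\sigma\}$ is the rate of $\Pi_n$ from $\pi|_{[n]}$ to $\sigma$.

A \emph{dislocation kernel} $\kappa(B,d\xi)$ assigns to each $B\subset\N$ a measure on the nontrivial partitions of $B$. We ask only that it be a countable sum of finite kernels, as $J$ is, so that Tonelli's theorem applies. Let $\hat J_\kappa(\pi',d\pi)$ be the kernel that divides one block $B$ of $\pi'$ according to $\kappa(B,d\xi)$, summed over $B\in\pi'$.

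We say that $\Pi$ \emph{reverses to a fragmentation on $[0,T]$} if the analogues of Theorem~\ref{thm:crit}(i) and (iii) both hold.
\begin{enumerate}
\item[(F1)] Given $\Pi(T)$, the histories of its blocks are independent.
\item[(F2)] For almost every $t\in(0,T)$, there is a dislocation kernel $\kappa_t$ such that
$$
\mu_t(d\pi)J(\pi,d\pi')=\mu_t(d\pi')\hat J_{\kappa_t}(\pi',d\pi).
$$
\end{enumerate}
The first condition is the branching property. The second says that, in reversed time, each block splits at rates determined by the block and the time. We assume no homogeneity, self-similarity or absolute continuity.

\begin{thm}\label{thm:infinite}
An exchangeable coalescent on $\N$ reverses to a fragmentation on some interval $[0,T]$ if and only if it is a $\Lambda$-coalescent with
$$
\Lambda=c_0\,dx+c_1\delta_1,\qquad c_0,c_1\ge0.
$$
It then does so for every $T$.
\end{thm}

Condition (F2) will reduce the problem essentially to the measures $(1-x)^{b-1}dx$. These coalescents have infinitely many blocks at all times, so the second line of~(\ref{homcrit}) is not available. The next result takes its place.

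\begin{prop}\label{prop:notb}
For $b>0$ with $b\ne1$, the coalescent with $\Lambda(dx)=(1-x)^{b-1}dx$ does not satisfy (F1) for any $T>0$.
\end{prop}

\begin{proof}
Let $\Pp_b$ be the law of this coalescent on $[0,T]$, and suppose that it satisfies (F1). All expectations below are under the Bolthausen--Sznitman law $\Pp_1$, which satisfies (F1) by (P) and the Markov property. Write $N_n(t)$ for the number of blocks of $\Pi_n(t)$.

\emph{Step 1: the likelihood ratio.} By~(\ref{beta1}), the ratios of jump rates telescope along a path. So the density of $\Pp_b$ with respect to $\Pp_1$, on the $\sigma$-field $\mathcal G_n$ generated by $(\Pi_n(t),t\le T)$, is
\begin{equation}
D_n=\frac{(b)_{N_n(T)-1}\,(n-1)!}{(b)_{n-1}\,(N_n(T)-1)!}\exp\Big\{(b-1)\int_0^Th_b(N_n(t))\,dt\Big\}.
\label{density}
\end{equation}
Let $\varphi(u,v)=u\log(u/v)-u+v$, which is nonnegative, convex and homogeneous of degree one. The relative entropy of two finite chains is
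$$
\E[-\log D_n]=\E\int_0^T\sum_{k\ge2}\binom{N_n(t)}k\varphi\big(\lambda^{(1)}_{N_n(t),k},\lambda^{(b)}_{N_n(t),k}\big)\,dt.
$$
Jensen's inequality and the bound $\sum_{k\ge2}\binom mkx^{k-2}(1-x)^{m-k}\le x^{-2}$ give
$$
\E[-\log D_n]\le T\int_0^1x^{-2}\varphi\big(1,(1-x)^{b-1}\big)\,dx<\infty.
$$
Exchanging the two laws gives in the same way
$$
\E[D_n\log D_n]\le T\int_0^1x^{-2}\varphi\big((1-x)^{b-1},1\big)\,dx<\infty.
$$

By the second bound, the martingale $(D_n)$ is uniformly integrable and converges to $D=d\Pp_b/d\Pp_1$. By the first bound, the inequality $\log^+D_n\le D_n$ and Fatou's lemma, $\E|\log D|<\infty$. In particular $D>0$ almost surely. Convexity gives $\log^-D_n\le\E[\log^-D\mid\mathcal G_n]$, so $(\log D_n)$ is uniformly integrable. Hence
\begin{equation}
\log D_n\longrightarrow\log D\quad\text{in }L^1(\Pp_1).
\label{L1}
\end{equation}

\emph{Step 2: a consequence of branching.} Let $B_1,B_2$ be the first two blocks of $\Pi(T)$, in order of least elements. Both have positive frequency. Given $\Pi(T)$, the history of $B_1$ is independent of the other histories under both $\Pp_1$ and $\Pp_b$. The density of one product measure with respect to another is a product. Therefore
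$$
\log D=G'+G'',
$$
where $G'$ is a function of $\Pi(T)$ and the history of $B_1$, and $G''$ is a function of $\Pi(T)$ and the other histories. Given $\Pi(T)$, these two variables are independent with an integrable sum, so each is conditionally integrable.

For $i=1,2$, let $I_i(t)$ be the indicator that the two least elements of $B_i$ lie in different blocks of $\Pi(t)$. By (P), given $\Pi(T)$, it is a Bernoulli variable with mean
$$
p(t)=\frac{e^{-t}-e^{-T}}{1-e^{-T}}.
$$
Put $u=T/2$ and $Y_i=I_i(u)-p(u)$. Given $\Pi(T)$, the variable $Y_2$ is centered and independent of $Y_1G'$, and $Y_1$ is centered and independent of $Y_2G''$. So $\E[Y_1Y_2\log D]=0$.

The first factor in~(\ref{density}) is a function of $\Pi(T)$, and so its logarithm is orthogonal to $Y_1Y_2$. Since $b\ne1$, it follows from~(\ref{L1}) that
\begin{equation}
\lim_{n\to\infty}\int_0^T\E\big[Y_1Y_2\,h_b(N_n(t))\big]\,dt=0.
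\label{vanish}
\end{equation}

\emph{Step 3: the integrand has a fixed sign.} Fix $t\in(0,T)$ with $t\ne u$, and condition on $\Pi(t)$ and $\Pi(T)$.

If $t>u$, then (P) and the Markov property show that $I_i(u)$ has conditional mean $1$ when $I_i(t)=1$, and $(e^{-u}-e^{-t})/(1-e^{-t})<1$ otherwise.

If $t<u$, the blocks of $\Pi(t)$ evolve as a new Bolthausen--Sznitman coalescent. Applying (P) to it shows that $I_i(u)$ has conditional mean $I_i(t)(e^{t-u}-e^{t-T})/(1-e^{t-T})$.

In both cases the conditional mean is a strictly increasing affine function of $I_i(t)$. Hence
$$
\E[Y_i\mid\Pi(t),\Pi(T)]=c(t)\big(I_i(t)-p(t)\big)
$$
for a deterministic $c(t)>0$. Moreover $Y_1$ and $Y_2$ remain independent under this conditioning.

Put $\alpha=e^{-t}$ and $\beta=e^{-T}$. Given $\Pi(T)$, the restrictions of $\Pi(t)$ to $B_1$ and $B_2$ are $\PD(\alpha,-\beta)$ partitions, independent of each other and of the rest of $\Pi(t)$. Let $R_n$ be the number of blocks of $\Pi(t)$ outside $B_1\cup B_2$ that meet $[n]$. Let $(N^+_{i,n})_n$ and $(N^-_{i,n})_n$ have the law of the corresponding counts inside $B_i$, given $I_i(t)=1$ and $I_i(t)=0$ respectively.

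These two sequences follow the same Markov chain, with steps $0$ or $1$, started from $2$ and from $1$ at the second element of $B_i$. Couple them so that they move together once they meet. Then $N^+_{i,n}\ge N^-_{i,n}$ for all $n$. Given $\Pi(T)$, take the couplings for $i=1,2$ independent of each other and of $(R_n)$. We obtain
\begin{equation}
\E\big[Y_1Y_2\,h_b(N_n(t))\big]=-\big[c(t)p(t)(1-p(t))\big]^2\,\E[X_n],
\label{sign}
\end{equation}
where
\begin{align*}
X_n={}&h_b(N^+_{1,n}+N^-_{2,n}+R_n)+h_b(N^-_{1,n}+N^+_{2,n}+R_n)\\
&-h_b(N^+_{1,n}+N^+_{2,n}+R_n)-h_b(N^-_{1,n}+N^-_{2,n}+R_n).
\end{align*}
Since $h_b$ is concave, $X_n\ge0$.

\emph{Step 4: the sign persists in the limit.} The existence of $\alpha$-diversities gives $n^{-\alpha}N^\pm_{i,n}\to L_i^\pm\in(0,\infty)$ almost surely. As $\Pi(t)$ is a $\PD(\alpha,0)$ partition, also $n^{-\alpha}R_n\to R\in[0,\infty)$. Because $h_b(m)-\log m$ converges,
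$$
X_n\longrightarrow\log\left(1+\frac{(L_1^+-L_1^-)(L_2^+-L_2^-)}{(L_1^++L_2^++R)(L_1^-+L_2^-+R)}\right)\quad\text{a.s.}
$$

For the block counts $(N_j)$ of a $\PD(\alpha,-\beta)$ partition, the transition rule gives
$$
\E[N_{j+1}-\beta/\alpha\mid N_j]=\Big(1+\frac{\alpha}{j-\beta}\Big)(N_j-\beta/\alpha).
$$
By convergence in mean, the conditional mean of the $\alpha$-diversity given $N_2$ is therefore a positive multiple of $N_2-\beta/\alpha$. So $L_i^+>L_i^-$ with positive conditional probability given $\Pi(T)$, independently for $i=1,2$. The limit of $X_n$ is thus nonnegative and not almost surely zero.

Fatou's lemma gives $\liminf_n\E[X_n]>0$ for each $t\ne u$. Applying Fatou's lemma again, to the integral over $t$ of the negative of~(\ref{sign}), contradicts~(\ref{vanish}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
\emph{Necessity.} Fix $t$ for which (F2) holds, and drop it from the notation. The measure $\mu(d\pi)J(\pi,d\pi')$ is carried by pairs in which only one block of $\pi'$ is divided in $\pi$. Since $\Pi_m(t)=\mathbf 0$ with positive probability for every $m$, all simultaneous mergers have rate zero. So $\Pi$ is a $\Lambda$-coalescent.

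Applying (F2) twice, with Tonelli's theorem, gives
\begin{equation}
\mu(d\pi)J(\pi,d\pi')J(\pi',d\pi'')=\mu(d\pi'')\hat J_\kappa(\pi'',d\pi')\hat J_\kappa(\pi',d\pi).
\label{twostep}
\end{equation}
Let $A,B\subset[m]$ be disjoint, of sizes $k,l\ge2$. Consider the set of triples $(\pi,\pi',\pi'')$ whose restrictions to $[m]$ are $\mathbf 0$, $\mathbf 0^A$ and $\mathbf 0^{AB}$. The left side of~(\ref{twostep}) gives it mass
$$
\Pp(\Pi_m(t)=\mathbf 0)\,\lambda_{m,k}\,\lambda_{m-k+1,l}.
$$
The right side gives it mass
$$
\int_{\{\pi''|_{[m]}=\mathbf 0^{AB}\}}\kappa(\bar A,\mathcal S_A)\,\kappa(\bar B,\mathcal S_B)\,\mu(d\pi'').
$$
Here $\bar A$ is the block of $\pi''$ containing $A$, and $\mathcal S_A$ is the set of partitions that separate all the points of $A$; similarly for $B$. This expression is symmetric in $A$ and $B$. Hence
$$
\lambda_{m,k}\lambda_{m-k+1,l}=\lambda_{m,l}\lambda_{m-l+1,k},
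$$
and~(\ref{lamcomm}) holds with constant $\rho_m$. By Lemma~\ref{lem:beta}, the restriction of $\Lambda$ to $[0,1)$ is either $c_0\delta_0$ or $c_0(1-x)^{b-1}dx$. We may assume $c_0>0$.

In the first case, $\Pi(T/2)$ has finitely many blocks almost surely, and at least four with positive probability. Condition (F1) persists when we also condition on $\Pi(T/2)$. By the Markov property, $\Pi_n$ then satisfies Theorem~\ref{thm:crit}(i) on $[0,T/2]$ for some $n\ge4$. This contradicts~(\ref{kingman}).

In the second case, note that an atom at $1$ only sends the process to $\{\N\}$ at an independent exponential time. It does not change the conditional law of the path given a nontrivial $\Pi(T)$. We may therefore remove it, and rescale time so that $c_0=1$. Proposition~\ref{prop:notb} then gives $b=1$.

\emph{Sufficiency.} Let $\Lambda=dx$. Condition (F1) follows from (P) and the Markov property. For (F2), put $\alpha=e^{-t}$. For a partition $\xi$ of a finite set $B$ into $j\ge2$ blocks, define
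$$
\kappa_t(B,\xi)=(j-2)!\,\alpha^{j-1}\frac{\prod_{C\in\xi}(1-\alpha)_{|C|-1}}{(1-\alpha)_{|B|-1}}.
$$
This is the limit, as $\beta\uparrow\alpha$, of $\alpha/(\alpha-\beta)$ times the $\PD(\alpha,-\beta)$ probability of $\xi$. These rates are therefore consistent under restriction and extend to a dislocation kernel; compare~\cite{Basdevant}. By~(\ref{EPPF}) and~(\ref{beta1}) they satisfy~(\ref{flux}) on every $[n]$, which proves (F2).

A factor $c_0>0$ only rescales time, and $\Lambda=0$ is trivial. Let $\mu_t^0$ be the marginal law for $\Lambda=c_0\,dx$, which does not charge $\{\N\}$. Adding $c_1\delta_1$ with $c_1>0$ preserves (F1), as noted above. It also preserves (F2), once we redefine
$$
\kappa_t(\N,\cdot)=\frac{c_1e^{-c_1t}}{1-e^{-c_1t}}\,\mu_t^0.
$$
This completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{thm:infinite} concerns the coalescent in its own time scale. Clocks have been classified here only for the finite chains of Theorems~\ref{thm:lambda} and~\ref{thm:ML}.
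\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} Abraham, R. and Delmas, J.-F. (2015). $\beta$-coalescents and stable Galton--Watson trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{12} 451--476.

\bibitem{Aldous} Aldous, D. J. (1999). Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli} \textbf{5} 3--48.

\bibitem{AldousPit} Aldous, D. J. and Pitman, J. (1998). The standard additive coalescent. \emph{Ann. Probab.} \textbf{26} 1703--1726.

\bibitem{Basdevant} Basdevant, A.-L. (2006). Ruelle's probability cascades seen as a fragmentation process. \emph{Markov Process. Related Fields} \textbf{12} 447--474.

\bibitem{BBS} Berestycki, J., Berestycki, N. and Schweinsberg, J. (2007). Beta-coalescents and continuous stable random trees. \emph{Ann. Probab.} \textbf{35} 1835--1887.

\bibitem{BerPit} Berestycki, N. and Pitman, J. (2007). Gibbs distributions for random partitions generated by a fragmentation process. \emph{J. Stat. Phys.} \textbf{127} 381--418.

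\bibitem{BerSurvey} Bertoin, J. (2005). Different aspects of a model for random fragmentation processes. arXiv:math/0502132.

\bibitem{BerFrag} Bertoin, J. (2006). \emph{Random Fragmentation and Coagulation Processes}. Cambridge Univ. Press.

\bibitem{BerGold} Bertoin, J. and Goldschmidt, C. (2004). Dual random fragmentation and coagulation and an application to the genealogy of Yule processes. In \emph{Mathematics and Computer Science III} 295--308. Birkh\"auser.

\bibitem{seven} Birkner, M., Blath, J., Capaldo, M., Etheridge, A., M\"ohle, M., Schweinsberg, J. and Wakolbinger, A. (2005). Alpha-stable branching and beta-coalescents. \emph{Electron. J. Probab.} \textbf{10} 303--325.

\bibitem{Bolt} Bolthausen, E. and Sznitman, A.-S. (1998). On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} \textbf{197} 247--276.

\bibitem{DGM} Dong, R., Goldschmidt, C. and Martin, J. B. (2006). Coagulation-fragmentation duality, Poisson--Dirichlet distributions and random recursive trees. \emph{Ann. Appl. Probab.} \textbf{16} 1733--1750.

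\bibitem{FH} Foucart, C. and H\'enard, O. (2013). Stable continuous-state branching processes with immigration and Beta-Fleming--Viot processes with immigration. \emph{Electron. J. Probab.} \textbf{18}, no. 23.

\bibitem{GM} Goldschmidt, C. and Martin, J. B. (2005). Random recursive trees and the Bolthausen--Sznitman coalescent. \emph{Electron. J. Probab.} \textbf{10} 718--745.

\bibitem{GK} Granovsky, B. L. and Kryvoshaev, A. V. (2012). Coagulation processes with Gibbsian time evolution. \emph{J. Appl. Probab.} \textbf{49} 612--626.

\bibitem{HJP} Harris, S. C., Johnston, S. G. G. and Pardo, J. C. (2026). Behaviour near explosion in continuous-time Galton--Watson trees. arXiv:2610.01810.

\bibitem{Henard} H\'enard, O. (2015). The fixation line in the $\Lambda$-coalescent. \emph{Ann. Appl. Probab.} \textbf{25} 3007--3032.

\bibitem{Hendriks} Hendriks, E. M., Spouge, J. L., Eibl, M. and Schreckenberg, M. (1985). Exact solutions for random coagulation processes. \emph{Z. Phys. B} \textbf{58} 219--227.

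\bibitem{HJL} Ho, M.-W., James, L. F. and Lau, J. W. (2022). Inverse clustering of Gibbs partitions via independent fragmentation and dual dependent coagulation operators. arXiv:2211.11223.

\bibitem{James} James, L. F. (2025). Coagulation-fragmentation duality of infinitely exchangeable partitions from coupled mixed Poisson species sampling models. arXiv:2508.18668.

\bibitem{Lushnikov} Lushnikov, A. A. (1978). Coagulation in finite systems. \emph{J. Colloid Interface Sci.} \textbf{65} 276--285.

\bibitem{Pit99Coag} Pitman, J. (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} \textbf{27} 1870--1902.

\bibitem{Pit06} Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. \textbf{1875}. Springer.

\bibitem{Pitters} Pitters, H. H. (2016). Lifting linear preferential attachment trees yields the arcsine coalescent. arXiv:1611.05517.

\bibitem{Sagitov} Sagitov, S. (1999). The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} \textbf{36} 1116--1125.

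\bibitem{Schweinsberg} Schweinsberg, J. (2000). Coalescents with simultaneous multiple collisions. \emph{Electron. J. Probab.} \textbf{5}, no. 12.

\bibitem{Zabell} Zabell, S. L. (1982). W. E. Johnson's ``sufficientness'' postulate. \emph{Ann. Statist.} \textbf{10} 1090--1099.

\end{thebibliography}

\end{document}
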